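\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\diag}{diag}

\title{Gaussian universality of $p$-adic matrix products via one row operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shen's strong law of large numbers and central limit theorem for the singular numbers of products of i.i.d.\ invariant random matrices in $\GL_n(\Q_p)$. The corners of the product form a random walk, and a pigeonhole argument with one row operation shows that after $k$ steps they are within $O(\log k)$ of the singular numbers. The proof needs neither the separation of Lyapunov exponents nor Hall--Littlewood polynomials. We also give a short proof of Shen's comparison theorem for ``split'' sequences, show that its conclusion holds almost surely without the split hypothesis, and treat $\GSp_{2n}$.
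\end{abstract}

\maketitle

\noindent\textbf{Keywords:} $p$-adic random matrices, singular numbers, strong law of large numbers, central limit theorem

\noindent\textbf{Mathematics Subject Classification (2020):} 15B52 (primary); 15B33, 60B20 (secondary)

\tableofcontents

\section{Introduction}

\subsection{Results.}
Since the work of Bellman \cite{Bellman} and Furstenberg--Kesten \cite{FK}, the logarithms of the singular values of a long product of real or complex random matrices have been studied by analogy with sums of independent random variables.

Over $\Q_p$, the Smith normal form takes the place of the singular value decomposition. For $m\le n$, an $m\times n$ matrix $B$ of rank $m$ can be written as
\[
B=U\diag_{m\times n}(p^{\lambda_1},\ldots,p^{\lambda_m})V,\qquad U\in\GL_m(\Z_p),\quad V\in\GL_n(\Z_p),
\]
with unique integers $\lambda_1\ge\cdots\ge\lambda_m$. These are the \textbf{singular numbers} $\SN(B)$, and their sum, which may be negative, is the \textbf{weight} $|\SN(B)|$. For $A\in\GL_n(\Q_p)$, the \textbf{corner} $A^{(i)}$ is formed by rows $i,\ldots,n$ of $A$. We put
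\[
c(A)=\bigl(|\SN(A^{(1)})|,\ldots,|\SN(A^{(n)})|\bigr),
\]
and let $L$ be the matrix of the linear map $(x_1,\ldots,x_n)\mapsto(x_1-x_2,\ldots,x_{n-1}-x_n,x_n)$.

We call a random $A\in\GL_n(\Q_p)$ \textbf{invariant} if $UA$ has the law of $A$ for every fixed $U\in\GL_n(\Z_p)$. Invariance on the right will not be needed. Our main purpose is to give a simple proof of the following theorem of Shen, which extends work of Van Peski \cite{VP} on corners of Haar matrices.

\begin{thm}[{\cite[Theorem 1.1]{Shen1}}]\label{thm:iid}
Let $A_1,A_2,\ldots\in\GL_n(\Q_p)$ be i.i.d.\ and invariant, and put $\lambda(k)=\SN(A_1\cdots A_k)$.
\begin{enumerate}
\item (Strong law of large numbers) If $c(A_1)$ is integrable, then almost surely
\[
\frac{\lambda(k)}{k}\longrightarrow L\,\E c(A_1).
\]
\item (Central limit theorem) If $c(A_1)$ is square integrable, with covariance matrix $\Sigma$, then
\[
\frac{\lambda(k)-kL\,\E c(A_1)}{\sqrt k}\Longrightarrow N(0,L\Sigma L^T).
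\]
\end{enumerate}
\end{thm}

Here is the idea. The sum of the $r$ smallest singular numbers of a matrix is the least valuation of its $r\times r$ minors. If we allow only the minors in the last $r$ rows, we get the weight of a corner, and along the product this weight is exactly a random walk. So we need to know that no set of $r$ rows does much better than another. Suppose that replacing row $a$ by row $b$ lowers the least valuation by at least $m$. Adding $t$ times row $b$ to row $a$ destroys this advantage unless $p^m$ divides $t$, and it does not change the law of the matrix. Hence the advantage has probability at most $p^{-m}$. This is the only estimate in the proof.

In \cite{Shen1}, Theorem \ref{thm:iid} is deduced from a comparison theorem, which also applies to factors with different laws. Write $p^\mu=\diag(p^{\mu_1},\ldots,p^{\mu_n})$. Given $A_1,A_2,\ldots\in\GL_n(\Q_p)$, set $\mu(0)=v(0)=0$ and
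\[
\mu(k)=\SN\bigl(p^{\mu(k-1)}A_k\bigr),\qquad v(k)=v(k-1)+Lc(A_k).
\]
Thus $\mu$ comes from diagonalizing after each multiplication, and $v$ from adding corners. The sequence $v$ is called \textbf{split} if
\[
\gamma_i(k):=v_i(k)-v_{i+1}(k+1)+\SN(A_{k+1})_n
\]
tends to $+\infty$ for each $1\le i<n$.

\begin{thm}\label{thm:bounded}
Let $A_1,A_2,\ldots\in\GL_n(\Q_p)$.
\begin{enumerate}
\item If $\gamma_i(k)\ge0$ for all $i$ and all large $k$, in particular if $v$ is split, then $\mu(k)-v(k)$ is bounded.
\item If the $A_k$ are independent and invariant, then $(\mu(k))_{k\ge1}$ has the law of $(\SN(A_1\cdots A_k))_{k\ge1}$, and almost surely $\mu(k)-v(k)$ is eventually constant.
\end{enumerate}
\end{thm}

Part (1) is deterministic and contains \cite[Theorem 3.4]{Shen1}. Part (2), which has no split or moment hypothesis, appears to be new. Our proof of Theorem \ref{thm:iid} uses neither part.

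\begin{rmk}
The proof in \cite{Shen1} interpolates between $\mu$ and $v$ through a chain of $n$ sequences, using the interlacing of corners. It then verifies the split hypothesis by showing that the Lyapunov exponents are distinct. The closest earlier argument is Shen's second proof \cite{Shen2}, written for split reductive groups. It compares the singular numbers of the product with the corners of the product, and our Lemma \ref{lem:walk} appears there. We keep that outline. However, \cite{Shen2} bounds the distance between the two by means of exact Hall--Littlewood formulas derived from the Satake isomorphism. We replace this entire step by the pigeonhole argument of Lemma \ref{lem:key}.
\end{rmk}

In the archimedean case, the observation that invariance makes the increments of logarithmic volumes independent goes back at least to Cohen--Newman \cite{CN} and Newman \cite{Newman}. Central limit theorems for invariant products were obtained by Voit \cite{Voit} with spherical functions, and by Reddy \cite{Reddy} using the distinctness of the exponents. Hanin--Paouris \cite{HP} compare singular values with the growth of a single frame through small ball estimates for random projections. Lemma \ref{lem:key} plays the same role here.

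On the non-archimedean side, Cartwright--Woess \cite{CW} and Parkinson \cite{Parkinson} proved laws of large numbers and central limit theorems for isotropic walks on affine buildings by spherical harmonic analysis. Parkinson--Woess \cite{PW} obtain laws of large numbers from the geometry of regular sequences. Benoist--Quint \cite{BQ} prove central limit theorems for linear groups without invariance, by martingale methods and the regularity of stationary measures. We use none of these results.

\begin{rmk}
The proofs apply to any non-archimedean local field, with ring of integers $\mathfrak o$, uniformizer $\pi$ and residue field of order $q$. One replaces $p$ by $\pi$ in matrices and by $q$ in probabilities, and replaces $\{0,\ldots,p^m-1\}$ by a set of representatives of $\mathfrak o/\pi^m\mathfrak o$.
\end{rmk}

\subsection{Plan of paper.}
Section \ref{sec:prelim} recalls two facts from linear algebra, and Section \ref{sec:iid} proves Theorem \ref{thm:iid}. The remaining sections are supplements: Section \ref{sec:bounded} proves Theorem \ref{thm:bounded}, and Section \ref{sec:gsp} carries both theorems over to $\GSp_{2n}$.

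\section{Preliminaries}\label{sec:prelim}

The valuation $\val(x)$ of a vector $x$ over $\Q_p$ is the least $p$-adic valuation of its coordinates. It satisfies $\val(x\pm y)\ge\min(\val x,\val y)$, and $\val(tx)=\val(t)+\val(x)$ for $t\in\Q_p$. Both propositions below are classical.

\begin{prop}\label{prop:minors}
Let $B$ be an $m\times n$ matrix of rank $m$, and let $1\le r\le m$. The sum of the $r$ smallest singular numbers of $B$ is the least valuation of an $r\times r$ minor of $B$.
\end{prop}

\begin{proof}
By the Cauchy--Binet formula, multiplication on either side by a matrix over $\Z_p$ cannot lower the least valuation of the $r\times r$ minors. Hence multiplication by a matrix invertible over $\Z_p$ preserves it. For a diagonal matrix the claim is clear.
\end{proof}

\begin{prop}[Iwasawa decomposition]\label{prop:iwasawa}
Every $M\in\GL_n(\Q_p)$ equals $TU$ with $T$ upper triangular and $U\in\GL_n(\Z_p)$.
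\end{prop}

\begin{proof}
Permute the columns so that the last entry of the last row has the least valuation in that row. Clear the rest of the row by adding $\Z_p$-multiples of the last column to the other columns. Repeat with the upper left $(n-1)\times(n-1)$ block.
\end{proof}

\begin{defi}
Let $B\in\GL_n(\Q_p)$, and let $I\subset\{1,\ldots,n\}$ be nonempty. We write $X_I(B)$ for the nonzero vector of all $|I|\times|I|$ minors of $B$ with row set $I$, and put
\[
w_I(B)=\val X_I(B),\qquad s_i(B)=\SN(B)_i+\cdots+\SN(B)_n,\qquad d(B)=c(B)-s(B).
\]
\end{defi}

Proposition \ref{prop:minors} gives
\begin{equation}\label{eq:cs}
c_i(B)=w_{\{i,\ldots,n\}}(B),\qquad s_i(B)=\min_{|J|=n-i+1}w_J(B).
\end{equation}
In particular $d_i(B)\ge0$. Since $\SN(B)=Ls(B)$, we have
\begin{equation}\label{eq:SN}
\SN(B)=Lc(B)-Ld(B).
\end{equation}

\section{The row operation estimate and proof of the i.i.d.\ case}\label{sec:iid}

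Write $M_k=A_1\cdots A_k$. We show that the first term of \eqref{eq:SN} is a random walk along $M_k$, and that the second is small.

\begin{lemma}\label{lem:walk}
If $A_1,A_2,\ldots$ are independent and invariant, then $(c(M_k))_{k\ge1}$ has the same law as $(c(A_1)+\cdots+c(A_k))_{k\ge1}$.
\end{lemma}

\begin{proof}
Fix $M=TU$ as in Proposition \ref{prop:iwasawa}, and let $T_i$ be the lower right block of $T$ of size $n-i+1$. For every $B\in\GL_n(\Q_p)$ we have $(TB)^{(i)}=T_iB^{(i)}$, so $c_i(TB)=\val(\det T_i)+c_i(B)$ by \eqref{eq:cs}. Taking $B=UA_{k+1}$ and $B=U$, and noting that $c(U)=0$, we get
\[
c(MA_{k+1})-c(M)=c(UA_{k+1}).
\]
The right side has the law of $c(A_{k+1})$, whatever $M$ is. Therefore $c(M_{k+1})-c(M_k)$ is independent of $A_1,\ldots,A_k$ and has that law.
\end{proof}

\begin{lemma}\label{lem:key}
If $M\in\GL_n(\Q_p)$ is invariant, then for every integer $m\ge1$,
\[
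\P\Bigl(\max_i d_i(M)\ge nm\Bigr)\le4^np^{-m}.
\]
\end{lemma}

\begin{proof}
Suppose that $J$ is obtained from $I$ by exchanging an index $a\in I$ for an index $b\notin I$. Let $E_t\in\GL_n(\Z_p)$ add $t$ times row $b$ to row $a$. Determinants are linear in each row, so
\[
X_I(E_tM)=X_I(M)\pm tX_J(M),\qquad X_J(E_tM)=X_J(M),
\]
with a sign that does not depend on $t$. Consider the events
\[
\mathcal B_t=\{w_I(E_tM)\ge w_J(E_tM)+m\},\qquad t=0,1,\ldots,p^m-1.
\]
If $\mathcal B_t$ and $\mathcal B_{t'}$ both occur, subtraction gives $\val\bigl((t-t')X_J(M)\bigr)\ge\val X_J(M)+m$. Then $p^m$ divides $t-t'$, so $t=t'$. The events are thus disjoint, and by invariance they are equally likely. Hence
\begin{equation}\label{eq:exchange}
\P\bigl(w_I(M)\ge w_J(M)+m\bigr)\le p^{-m}.
\end{equation}

One can pass from $\{i,\ldots,n\}$ to a set attaining the minimum in \eqref{eq:cs} by at most $n$ exchanges. If $d_i(M)\ge nm$, one of these exchanges lowers $w$ by at least $m$. There are at most $4^n$ pairs $(I,J)$, so a union bound in \eqref{eq:exchange} finishes the proof.
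\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Each $M_k$ is invariant, because $A_1$ is invariant and independent of the other factors. Apply Lemma \ref{lem:key} to $M_k$ with $m=\lceil2\log_pk\rceil$, for $k\ge2$. The resulting bounds $4^nk^{-2}$ are summable, so the Borel--Cantelli lemma and \eqref{eq:SN} give
\[
\lambda(k)=Lc(M_k)+O(\log k)\qquad\text{almost surely}.
\]
By Lemma \ref{lem:walk}, $c(M_k)$ is a random walk whose steps are i.i.d.\ copies of $c(A_1)$. The error $O(\log k)$ tends to zero after division by $k$ or by $\sqrt k$. Both assertions now follow from the classical strong law and central limit theorem for this walk.
\end{proof}

\section{Comparison with the sum of corners}\label{sec:bounded}

Let $\mu_1\ge\cdots\ge\mu_n$ be integers, let $A\in\GL_n(\Q_p)$, and put $B=p^\mu A$. Row $a$ of $B$ is $p^{\mu_a}$ times row $a$ of $A$, so
\begin{equation}\label{eq:scale}
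c(B)=s(p^\mu)+c(A).
\end{equation}

\begin{lemma}\label{lem:step}
For each $i$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $\SN(B)_i\ge\mu_i+(Lc(A))_i$;
\item[(b)] $i\ge2$ and $\SN(B)_i\ge\mu_{i-1}+\SN(A)_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_{n+1}=c_{n+1}=0$. If $s_i(B)=c_i(B)$, then
\[
\SN(B)_i=s_i(B)-s_{i+1}(B)\ge c_i(B)-c_{i+1}(B),
\]
which is (a) by \eqref{eq:scale}. Otherwise, a minor of size $n-i+1$ and valuation $s_i(B)$ uses some row $a<i$. By Proposition \ref{prop:minors}, the entries of this row have valuation at least $\mu_{i-1}+\SN(A)_n$, and their cofactors have valuation at least $s_{i+1}(B)$. Expanding along the row gives $s_i(B)\ge\mu_{i-1}+\SN(A)_n+s_{i+1}(B)$, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
(1) Put $e(k)=\mu(k)-v(k)$. Lemma \ref{lem:step}, applied to $p^{\mu(k)}A_{k+1}$, says that for each $i$,
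\[
e_i(k+1)\ge e_i(k),\qquad\text{or}\qquad i\ge2\ \text{ and }\ e_i(k+1)\ge e_{i-1}(k)+\gamma_{i-1}(k).
\]
Hence $\min_ie_i(k)$ is nondecreasing for large $k$, and all the $e_i(k)$ are bounded below. Their sum is zero, because the coordinates of $\mu(k)$ and of $v(k)$ both add up to $\val(\det M_k)$. So they are also bounded above.

(2) For a fixed matrix $M=Up^\lambda V$ in Smith normal form, $\SN(MA_{k+1})=\SN(p^\lambda VA_{k+1})$ has the law of $\SN(p^\lambda A_{k+1})$. Thus $\SN(M_k)$ and $\mu(k)$ are Markov chains with the same starting point and the same transitions. This proves the first assertion.

Next, put
\[
\Delta(k)=c(A_1)+\cdots+c(A_k)-s(p^{\mu(k)}),
\]
so that $v(k)-\mu(k)=L\Delta(k)$. By \eqref{eq:scale}, $\Delta(k+1)-\Delta(k)=d(p^{\mu(k)}A_{k+1})$. Each $\Delta_i(k)$ is therefore a nondecreasing sequence of integers starting at $0$.

For integer-valued random variables $Y\ge Z$, integrable or not,
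\[
\E(Y-Z)=\sum_{m\in\Z}\P(Z\le m<Y)=\sum_{m\in\Z}\bigl(\P(Z\le m)-\P(Y\le m)\bigr).
\]
This depends only on the separate laws of $Y$ and $Z$. Now $\sum_{j\le k}c_i(A_j)$ has the law of $c_i(M_k)$ by Lemma \ref{lem:walk}, and $s_i(p^{\mu(k)})$ has the law of $s_i(M_k)$ by the first assertion. Using Lemma \ref{lem:key}, we obtain
\[
\E\Delta_i(k)=\E d_i(M_k)\le n\sum_{m\ge0}\P\bigl(d_i(M_k)\ge nm\bigr)\le n(1+4^n).
\]
By monotone convergence, $\sup_k\Delta_i(k)$ has finite mean. Hence $\Delta(k)$ is almost surely eventually constant.
\end{proof}

\section{Random matrix products over the general symplectic group}\label{sec:gsp}

Let $\Omega$ be the $2n\times2n$ antidiagonal matrix whose nonzero entries are $1$ in the first $n$ rows and $-1$ in the last $n$ rows. Put
\[
G=\GSp_{2n}(\Q_p)=\{A: A\Omega A^T\in\Q_p^\times\Omega\},\qquad K=G\cap\GL_{2n}(\Z_p),\qquad K_0=\Sp_{2n}(\Z_p).
\]
The functions $\SN,c,s,d$ are those of $\GL_{2n}(\Q_p)$. The following statement contains the two theorems of \cite[Section 4]{Shen1}.

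\begin{thm}\label{thm:gsp}
Theorems \ref{thm:iid} and \ref{thm:bounded} hold for matrices in $G$, with $2n$ in place of $n$ and with invariance meaning invariance under left multiplication by $K$.
\end{thm}

We use two standard facts about these groups.
\begin{enumerate}
\item[(i)] Every $M\in G$ has an Iwasawa decomposition $M=TW$, with $T$ upper triangular and $W\in K$. It also has a Cartan decomposition $M=Up^{\SN(M)}V$ with $U,V\in K$ \cite[4.4.3]{BT}. Moving a unit diagonal matrix from $U$ to $V$, we may take $U\in K_0$.
\item[(ii)] The group $K_0$ is generated by the transvections $\tau(u,a)=1+a\Omega uu^T$, with $u\in\Z_p^{2n}$ and $a\in\Z_p$. Indeed, it is generated by its root elements \cite[\S8]{Steinberg}. A long root element is a transvection, and a short root element has the form $\tau(u+u',a)\tau(u,-a)\tau(u',-a)$ with $u^T\Omega u'=0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:gsp}]
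By (i), the proofs of Lemma \ref{lem:walk} and of the Markov property in Section \ref{sec:bounded} are unchanged. It remains to replace Lemma \ref{lem:key}. We fix $i$ and find a constant $C$ such that
\begin{equation}\label{eq:gsp}
\P\bigl(d_i(M)\ge Cm\bigr)\le Cp^{-m}
\end{equation}
for every invariant $M\in G$ and every integer $m\ge1$.

Let $I=\{i,\ldots,2n\}$. For $g\in K_0$ we have $c_i(gM)\ge s_i(M)$, with equality when $g=U^{-1}$ in (i). The $\Z_p$-module spanned by the vectors $X_I(g)$, $g\in K_0$, is finitely generated, so it is spanned by those with $g$ in a finite set $F$. By Cauchy--Binet, $X_I(gM)$ is a linear function of $X_I(g)$. Therefore
\[
d_i(M)=\max_{g\in F}\bigl(c_i(M)-c_i(gM)\bigr).
\]
Write each $g\in F$ as a product of transvections, and let $C\ge1$ bound the total number used. Each difference above telescopes into terms $c_i(M')-c_i(\tau M')$, where $\tau$ is a transvection and $M'$ has the law of $M$. By a union bound, \eqref{eq:gsp} follows once we show that
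\begin{equation}\label{eq:transvection}
\P\bigl(c_i(M)\ge c_i(\tau M)+m\bigr)\le p^{-m}.
\end{equation}

Write $\tau=1+N$ and $\tau_t=1+tN\in K_0$. Since $N^2=0$, we have $\tau\tau_t=\tau_{t+1}$. Since $N$ has rank at most one, $X_I(\tau_tM)=x+ty$ for vectors $x,y$ that do not depend on $t$. If $c_i(\tau_tM)\ge c_i(\tau_{t+1}M)+m$, then $\val(y)=\val(x+(t+1)y)<\infty$, and so $\val(x+ty)\ge\val(y)+m$. As in Lemma \ref{lem:key}, this holds for at most one $t\in\{0,\ldots,p^m-1\}$. These $p^m$ events are thus disjoint and equally likely, which proves \eqref{eq:transvection}.
\end{proof}

\end{document}
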